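\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{Linear and nonlinear Bochner identities\\ for the K\"ahlerian gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defini}[thm]{Definition}
\newtheorem{exam}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
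\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\maketitle

\begin{abstract}
We determine all the curvature terms that can occur in a Bochner inequality on an irreducible bundle over K\"ahler manifolds. A curvature endomorphism is bounded by a multiple of the connection Laplacian, with a constant independent of the manifold, if and only if it annihilates parallel sections. Homma's Bochner identities supply all such endomorphisms when the highest weight has entries of both signs. For the other weights they supply in general only about half, and the rest come from identities that are nonlinear in the section. We also extend the linear identities to all almost Hermitian manifolds, and show that they account for every semibounded combination of squared gradients. The applications are an eigenvalue estimate and a vanishing theorem involving only the scalar curvature, and the optimal Kato constants.

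2020MSC: 53C55, 53B35, 58J05, 58J50, 17B10.
\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:intro}
Many first order operators of Riemannian geometry are obtained by projecting a covariant derivative onto an irreducible summand. These are the gradients of Stein and Weiss \cite{SW}. Certain linear combinations of their squares have order zero, and the Bochner method consists in integrating such an identity and discarding terms of known sign. For $SO(n)$ and $Spin(n)$ the local theory is well developed. T.~Branson \cite{Br1} classified the elliptic sums of gradients, the optimal Kato constants were found in \cite{Br2} and \cite{CGH}, and the identities are described in \cite{H2} and \cite{SeW}.

Now let $M$ be a K\"ahler manifold of complex dimension $m\ge2$, and let $\bS_\rho$ be the bundle associated to the irreducible $U(m)$-module with highest weight $\rho=(\rho^1,\dots,\rho^m)$. If $\rho$ has $N$ distinct entries, then $\nabla$ splits into $2N$ \textit{K\"ahlerian gradients} $D_{\pm1},\dots,D_{\pm N}$. Y.~Homma \cite{H1} found the combinations of the $D_\alpha^*D_\alpha$ that have order zero, and expressed them by curvature endomorphisms $R^q_\rho$, $q\ge0$. U.~Semmelmann and G.~Weingart \cite{SeW} classified these identities by another method. Thus the list of linear identities is complete. What one uses in practice, however, is an inequality
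\begin{equation}\label{eq:ineq}
\sum_\alpha c_\alpha\|D_\alpha\phi\|^2\ \ge\ \int_M(Q\phi,\phi),
\end{equation}
valid on every closed K\"ahler manifold, where $Q$ depends linearly and equivariantly on the curvature tensor.

We ask whether the known identities account for all inequalities \eqref{eq:ineq}. They do not, and our main result, Theorem \ref{thm:main}, says exactly which curvature terms are missing. \textit{An endomorphism $Q$ occurs in some inequality \eqref{eq:ineq} if and only if it annihilates parallel sections. Each such $Q$ is the curvature term of a Bochner identity which may be nonlinear in $\phi$.} There is an $N$-dimensional space of endomorphisms that depend only on the Ricci tensor, and the possible $Q$ are spanned by
\begin{itemize}
\item the $R_\rho^q$ alone, if $\rho^1>0>\rho^m$;
\item the $R^q_\rho$ and an explicit hyperplane of Ricci terms, if $\rho^1=0$ or $\rho^m=0$;
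\item the $R^q_\rho$ and all the Ricci terms, if $\rho^m>0$ or $\rho^1<0$.
\end{itemize}
In the last case the dimension generally rises from $N$ to $2N-1$. For example, $\nabla^*\nabla$ dominates a positive multiple of the scalar curvature whenever $\rho^m>0$, although a linear identity with this curvature term exists only if $\rho^1-\rho^m\le1$. The criterion by parallel sections also holds for reducible bundles and for Riemannian manifolds (Theorem \ref{thm:general}).

The argument runs as follows.
\begin{enumerate}
\item We diagonalize the symbols of the $D_\alpha^*D_\alpha$ by restricting to $U(m-1)$. Lagrange interpolation then gives the linear identities in closed form, on any almost Hermitian manifold (Theorem \ref{thm:linear}).
\item We show that every semibounded left side in \eqref{eq:ineq} becomes a sum of squares after a linear identity is subtracted (Theorem \ref{thm:left}).
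\item We classify the curvature endomorphisms that annihilate parallel sections (Theorem \ref{thm:alg}).
\item For these we divide $(Q\phi,\phi)$ by the curvature applied to $\phi$, with a Lipschitz quotient (Lemma \ref{lem:div}), and integrate by parts.
\end{enumerate}
We also prove that the linear identities give exactly the inequalities that remain true after twisting by an arbitrary Hermitian bundle (Proposition \ref{prop:twist}). Without twisting we determine the possible $Q$, but not in general the best coefficients $c_\alpha$ for a given $Q$.

On K\"ahler manifolds Theorem \ref{thm:linear} is a reformulation of the results of \cite{H1} and \cite{SeW}. On almost Hermitian manifolds, identities for Dirac operators are found in \cite{Ga} and \cite{Ho}. Reducing an extremal problem for gradients to the vertices of a polytope is the idea of \cite{CGH}, and the use of branching rules for ellipticity follows M.~Pilca \cite{P}. Converses to the Bochner method of another kind, which characterize curvature conditions by the sign of Weitzenb\"ock terms, are given in \cite{Hi} and \cite{BM}. The nonlinear identity of \cite{LS} has a different subject, namely sections of nonlinear fibre bundles.

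Sections \ref{sec:rep} and \ref{sec:cliff} treat the representations and the symbols. Sections \ref{sec:curv} and \ref{sec:div} contain the algebra of curvature endomorphisms. The linear identities are proved in Section \ref{sec:lin} and the nonlinear ones in Section \ref{sec:nonlin}. Section \ref{sec:app} gives the applications.

\section{Representations of $U(m)$ and their restrictions}\label{sec:rep}
We follow the conventions of \cite{H1}, except that we number only the nonzero gradients. Throughout, $m\ge2$ and manifolds are connected. Let $\{\e_k\}$, $\{e_{kl}\}$ and $\{\mu_i\}$ be the standard bases of $\C^m$, $\mathfrak{gl}(m,\C)$ and $\mathbb{Z}^m$. We write $e_{kl}$ also for its action on the irreducible module $V_\rho$, so that $e_{kl}^*=e_{lk}$.

Let $\rho_{(1)}>\dots>\rho_{(N)}$ be the distinct entries of $\rho$, and suppose that $\rho_{(r)}$ occupies the \textit{block} of positions $i_r,\dots,j_r$. Put
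\begin{equation}\label{eq:ab}
a_r=\rho_{(r)}+m-i_r+1,\qquad b_r=\rho_{(r)}+m-j_r .
\end{equation}
In terms of the conformal weights of \cite{H1}, $a_r=m-w_{+i_r}$ and $b_r=w_{-j_r}$. We have
\[
a_1>b_1>a_2>\dots>a_N>b_N,\qquad d_r:=b_r-a_{r+1}=\rho_{(r)}-\rho_{(r+1)} .
\]
Denote by $\Pi_{+r}$ and $\Pi_{-r}$ the projections onto the summands of
\[
V_\rho\otimes\C^m=\bigoplus_{r=1}^NV_{\rho+\mu_{i_r}},\qquad
V_\rho\otimes\overline{\C^m}=\bigoplus_{r=1}^NV_{\rho-\mu_{j_r}} .
\]
The \textit{Clifford homomorphisms} are $p_{+r}(u)\phi=\Pi_{+r}(\phi\otimes u)$ and $p_{-r}(\bar u)\phi=\Pi_{-r}(\phi\otimes\bar u)$. The index $\alpha$ always runs over $\pm1,\dots,\pm N$.

The block matrix $\be=(e_{kl})$ is an equivariant endomorphism of $V_\rho\otimes\overline{\C^m}$. The usual computation with the Casimir element \cite[\S4]{H1} gives
\begin{equation}\label{eq:cw}
\be=\rho^j+m-j\quad\textrm{on }V_{\rho-\mu_j},\qquad\textrm{that is,}\qquad \be=\sum_r b_r\Pi_{-r}.
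\end{equation}

We need two facts from the theory of Gelfand and Tsetlin. We write $\rho\succ\sigma$ if $\rho^j\ge\sigma^j\ge\rho^{j+1}$ for all $j$, and $|\sigma|$ for the sum of the entries of $\sigma$.

\begin{prop}[\cite{GT}, \cite{Mo}]\label{prop:GT}
\begin{enumerate}
\item As a $U(m-1)$-module, $V_\rho=\bigoplus_{\rho\succ\sigma}V_\sigma$. On $V_\sigma$ we have $e_{mm}=|\rho|-|\sigma|$.
\item The space $W_\tau$ of $U(m-2)$-highest vectors of weight $\tau$ has a basis of vectors $v_\sigma\in V_\sigma$, indexed by the $\sigma$ with $\rho\succ\sigma\succ\tau$, such that
\[
e_{m-1,m-1}v_\sigma=(|\sigma|-|\tau|)v_\sigma,\qquad e_{m-1,m}v_\sigma=\sum_jc_{\sigma j}\,v_{\sigma+\mu_j}.
\]
The sum is over the $j$ with $\rho\succ\sigma+\mu_j\succ\tau$, and all these $c_{\sigma j}$ are positive.
\end{enumerate}
\end{prop}

Only the entries $\sigma^{j_r}$ with $r<N$ can vary. We use the coordinates $y_r=\sigma^{j_r}+m-j_r$, which identify the set of all $\sigma$ with the box
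\[
\Sigma=\{y\in\mathbb{Z}^{N-1}\mid a_{r+1}\le y_r\le b_r\}.
\]
Its \textit{vertices} are the $2^{N-1}$ points with $y_r\in\{a_{r+1},b_r\}$ for all $r$. An endomorphism of $V_\rho$ commuting with $U(m-1)$ is the same thing as a function on $\Sigma$. In particular $e_{mm}$ is the function
\begin{equation}\label{eq:e}
e(y)=\rho^m+\sum_r(b_r-y_r),
\end{equation}
whose values are the integers from $\rho^m$ to $\rho^1$.

\section{Clifford homomorphisms and interlacing polynomials}\label{sec:cliff}
We consider the functions
\[
P_{+r}=p_{+r}(\e_m)^*p_{+r}(\e_m),\qquad P_{-r}=p_{-r}(\bar\e_m)^*p_{-r}(\bar\e_m)
\]
on $\Sigma$, which satisfy $\sum_rP_{+r}=\sum_rP_{-r}=1$, and the polynomials
\[
A(z)=\prod_{r=1}^N(z-a_r),\qquad B(z)=\prod_{r=1}^N(z-b_r),\qquad Y_y(z)=\prod_{r=1}^{N-1}(z-y_r).
\]
For fixed $z$, we denote the function $y\mapsto Y_y(z)$ by $Y(z)$. The next formula is the classical one for squared reduced Wigner coefficients (see \cite{Go}). We include a proof in our notation.

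\begin{prop}\label{prop:spec}
We have $P_{+r}=Y(a_r)/A'(a_r)$ and $P_{-r}=Y(b_r)/B'(b_r)$.
\end{prop}
\begin{proof}
Fix $\sigma$ with coordinates $y$. By \eqref{eq:cw}, the $(m,m)$-entry of $(z-\be)^{-1}$ acts on $V_\sigma$ as $F(z)=\sum_rP_{-r}(y)/(z-b_r)$. Let $\be'=(e_{kl})_{k,l<m}$. For a unit vector $\phi\in V_\sigma$ put $\psi=\sum_{l<m}e_{lm}\phi\otimes\bar\e_l$. The Schur complement formula gives
\[
1/F(z)=z-e(y)-((z-\be')^{-1}\psi,\psi).
\]
The map $\phi\mapsto\psi$ is $U(m-1)$-equivariant. Hence $\psi$ is a sum of components in the submodules $V_\sigma\subset V_{\sigma+\mu_{j_r}}\otimes\overline{\C^{m-1}}$, one for each $r$ with $y_r<b_r$. Their norms do not depend on $\phi$, and they are nonzero by Proposition \ref{prop:GT}(2) with $\tau=(\sigma^1,\dots,\sigma^{m-2})$. By \eqref{eq:cw} for $U(m-1)$, the operator $\be'$ acts on the $r$-th component as $y_r$. So $F(y_r)=0$ if $y_r<b_r$.

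If $y_r=b_r$, then $V_\sigma$ does not occur in $V_{\rho-\mu_{j_r}}$, and $P_{-r}(y)=0$. In both cases the monic polynomial $BF$ of degree $N-1$ vanishes at $y_r$. Thus $BF=Y_y$, and taking residues gives $P_{-r}$. Passing to the dual module exchanges the two families of Clifford homomorphisms, and replaces the numbers $b_r$ and $y_r$ by the numbers $m-a_r$ and $m-y_r$. This gives $P_{+r}$.
\end{proof}

Let $\cL$ be the space of functions $y\mapsto\lambda(Y_y)$, where $\lambda$ is a linear form on the real polynomials of degree $<N$. It contains $1$ and $e$. By Lagrange interpolation, each of the families $\{P_{+r}\}$ and $\{P_{-r}\}$ spans $\cL$.

A family of endomorphisms that transforms like $\{e_{kl}\}$ is determined by its $(m,m)$-entry, because the $U(m)$-conjugates of $e_{mm}$ span $\mathfrak{gl}(m,\C)$. So a linear relation among the $P_{-r}$ would give one among the $\Pi_{-r}$, and similarly for the $P_{+r}$. Both families are therefore bases, and $\dim\cL=N$. The same remark proves the following relation.

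\begin{cor}\label{cor:rel}
Write $f\in\cL$ as $f=\sum_rf^{-r}P_{-r}=\sum_rf^{+r}P_{+r}$. Then
\begin{equation}\label{eq:fkl}
f_{kl}:=\sum_rf^{-r}p_{-r}(\bar\e_k)^*p_{-r}(\bar\e_l)=\sum_rf^{+r}p_{+r}(\e_l)^*p_{+r}(\e_k).
\end{equation}
For $f=Y(z)$ the coefficients are $f^{-r}=B(z)/(z-b_r)$ and $f^{+r}=A(z)/(z-a_r)$.
\end{cor}

For $f=1$ and $f=e$, the endomorphisms $f_{kl}$ are $\delta_{kl}$ and $e_{kl}$. We record two more properties of $\cL$.

\begin{lem}\label{lem:pos}
If $f\in\cL$ is non-negative at the vertices of $\Sigma$, then $f=\sum_\alpha c_\alpha P_\alpha$ with all $c_\alpha\ge0$.
\end{lem}
\begin{proof}
Let $f(y)=\lambda(Y_y)$. This is affine in each $y_r$, so it is non-negative on the real box $\prod_r[a_{r+1},b_r]$. By Farkas' lemma, it suffices to show that $\lambda(Z)\ge0$ for every polynomial $Z$ of degree $<N$ with
\[
Z(a_r)/A'(a_r)\ge0,\qquad Z(b_r)/B'(b_r)\ge0\qquad(1\le r\le N).
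\]
We may assume that these inequalities are strict, by adding a small positive multiple of $Y_y$ with $y$ interior to the real box. Then $Z(a_r)$ and $Z(b_r)$ have the sign $(-1)^{r-1}$. Hence $Z$ has a root in each interval $(a_{r+1},b_r)$, and it is a positive multiple of some $Y_y$ with $y$ in the real box.
\end{proof}

\begin{lem}\label{lem:L0}
Let $\cL_0$ be the space of $f\in\cL$ that vanish at every zero of $e$ in $\Sigma$.
\begin{enumerate}
\item If $\rho^m>0$ or $\rho^1<0$, then $\cL_0=\cL$.
\item If $\rho^m=0$ or $\rho^1=0$, then $\cL_0$ is the hyperplane of functions vanishing at one vertex.
\item If $\rho^1>0>\rho^m$, then $\cL_0=\R e$.
\end{enumerate}
\end{lem}
\begin{proof}
The first two statements follow from \eqref{eq:e}. For the third, put $n=N-1$ and $s_r=b_r-y_r\in[0,d_r]$. It suffices to show that, for an integer $c$ with $0<c<\sum d_r$, the polynomials $Y_y$ with $\sum s_r=c$ span a space of dimension at least $n$. This is clear for $n=1$.

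Let $n\ge2$ and $d'=d_1+\dots+d_{n-1}$. On the level set, $s_n$ takes every integer value in $[\max(0,c-d'),\min(d_n,c)]$, and there are at least two such values. This settles $n=2$. For $n\ge3$ we have $d'\ge2$, so one of these values satisfies $0<c-s_n<d'$. By induction, the $Y_y$ with this value of $s_n$ span a space of dimension at least $n-1$. They all vanish at $b_n-s_n$, and a $Y_y$ with another last coordinate does not.
\end{proof}

\section{Algebraic relations for curvature endomorphisms}\label{sec:curv}
Let $\cK$ be the real vector space of K\"ahler curvature tensors on $\C^m$. The components $R_{k\bar lj\bar i}=g(R(\e_k,\bar\e_l)\e_j,\bar\e_i)$ are symmetric in $k,j$ and in $l,i$. The action of $R$ on $V_\rho$, the Ricci tensor and the scalar curvature are
\[
R_{k\bar l}=\sum_{i,j}R_{k\bar lj\bar i}\,e_{ij},\qquad \Ric_{k\bar l}=\sum_iR_{k\bar li\bar i},\qquad\kappa=2\sum_k\Ric_{k\bar k}.
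\]
We have $R_{k\bar l}^*=R_{l\bar k}$. We write $R\phi=0$ if $R_{k\bar l}\phi=0$ for all $k,l$.

\begin{defini}
A \textit{curvature endomorphism} is a $U(m)$-equivariant linear map $Q$ from $\cK$ to the self-adjoint endomorphisms of $V_\rho$. It is \textit{admissible} if $R\phi=0$ implies $Q(R)\phi=0$.
\end{defini}

Let $S\in\cK$ be the tensor whose only nonzero component is $S_{m\bar mm\bar m}=1$. Its conjugates span $\cK$, since the holomorphic sectional curvature determines the curvature tensor. So $Q$ is determined by $Q(S)$, which is a function on $\Sigma$. For $f\in\cL$ we put
\begin{equation}\label{eq:Rf}
\fR[f]=\sum_{k,l}f_{lk}R_{k\bar l},\qquad \Ric[f]=\sum_{k,l}\Ric_{k\bar l}\,f_{lk}.
\end{equation}
Their values at $S$ are the real functions $ef$ and $f$. Hence they are self-adjoint on all of $\cK$. The endomorphism $R^q_\rho$ of \cite{H1} is $\fR[\sum_rb_r^qP_{-r}]$, so the $R^q_\rho$ span $\fR[\cL]$. We also have $\Ric[1]=\kappa/2$ and $\Ric[e]=\fR[1]$.

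We introduce coordinates on the space of curvature endomorphisms. Let $v$ be a unit highest weight vector. The form $R\mapsto(Q(R)v,v)$ is invariant under the maximal torus, so it can be written uniquely as
\begin{equation}\label{eq:coord}
(Q(R)v,v)=\sum_ix_i\,\Ric_{i\bar i}+\sum_{i<j}\beta_{ij}R_{i\bar ij\bar j}.
\end{equation}
The numbers $x_i$ and $\beta_{ij}$ determine $Q$, because $v\otimes\bar v$, the product of a highest and a lowest weight vector, generates $V_\rho\otimes\overline{V_\rho}$. They depend only on the blocks of $i$ and $j$, because permutations within a block preserve $\C v$.

For the same two reasons, $f\mapsto\hat f$ with $\hat f_i=(f_{ii}v,v)$ maps $\cL$ injectively to the real vectors that are constant on blocks. Both spaces have dimension $N$, so this map is bijective.

\begin{lem}\label{lem:coord}
The coordinates of $\Ric[f]$ are $x_i=\hat f_i$ and $\beta_{ij}=0$. Those of $\fR[f]$ are
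\[
x_i=\rho^i\hat f_i,\qquad\beta_{ij}=-(\rho^i-\rho^j-1)(\hat f_i-\hat f_j).
\]
\end{lem}
\begin{proof}
The first statement is clear. For $i<j$ we have $e_{ij}v=0$ and
\[
(f_{ij}e_{ji}v,v)=([f_{ij},e_{ji}]v,v)=\hat f_i-\hat f_j .
\]
Therefore
\[
(\fR[f]v,v)=\sum_{i,j}\hat f_i\,\rho^jR_{i\bar ij\bar j}+\sum_{i<j}(\hat f_i-\hat f_j)R_{i\bar ij\bar j}.
\]
The first sum equals $\sum_i\rho^i\hat f_i\,\Ric_{i\bar i}-\sum_{i<j}(\rho^i-\rho^j)(\hat f_i-\hat f_j)R_{i\bar ij\bar j}$.
\end{proof}

Let $\cG$ be the graph with vertices $1,\dots,N$ in which $r$ and $s$ are joined when $|\rho_{(r)}-\rho_{(s)}|\ge2$. Recall that the Ricci-flat tensors supported on a complex $2$-plane $L\subset\C^m$ form an irreducible $SU(L)$-module of real dimension $5$, and that they take values in $\mathfrak{su}(L)$.

\begin{prop}\label{prop:K3}
A curvature endomorphism $Q$ lies in $\fR[\cL]+\Ric[\cL]$ if and only if it has the following property.
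\begin{itemize}
\item[$(*)$] If $R$ is a Ricci-flat tensor supported on a $2$-plane $L$, and $\phi$ is fixed by $SU(L)$, then $Q(R)\phi=0$.
\end{itemize}
\end{prop}
\begin{proof}
Both endomorphisms in \eqref{eq:Rf} have property $(*)$. We prove the converse in four steps.

\textit{Step 1: a cochain on $\cG$.} For $I\subset\{1,\dots,m\}$, the vector $v$ generates an irreducible $U(\C^I)$-module $V_I$ with highest weight $(\rho^i)_{i\in I}$. Restrict $Q$ to tensors supported on $\C^I$, and compress it to $V_I$ by the orthogonal projection. The result $Q_I$ is a curvature endomorphism for $U(\C^I)$. It inherits $(*)$, and its coordinates are the $x_i$ and $\beta_{ij}$ with $i,j\in I$.

Take $I=\{i,j\}$ with $i<j$ and $\rho^i-\rho^j\le1$. The self-adjoint endomorphisms of $V_I$ form a space of dimension at most $4$, so $Q_I$ vanishes on Ricci-flat tensors. Hence $\beta_{ij}=0$. The remaining $\beta_{ij}$ define a $1$-cochain $\gamma$ on $\cG$, whose value on the edge from the block of $i$ to the block of $j$ is $\beta_{ij}/(\rho^i-\rho^j-1)$. By Lemma \ref{lem:coord}, $Q$ lies in $\fR[\cL]+\Ric[\cL]$ if and only if $\gamma$ is a coboundary.

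\textit{Step 2: reduction to $m=3,4$.} It suffices to show that $\gamma$ sums to zero along every cycle without chords. In such a cycle, the vertex with the largest entry is joined to all the others, with at most one exception. So the length is $3$ or $4$. We replace $Q$ by $Q_I$, where $I$ contains one index from each block of the cycle. This leaves two cases:
\begin{itemize}
\item[(a)] $m=N=3$ and $d_1,d_2\ge2$;
\item[(b)] $m=N=4$, $d_1=d_3=1$ and $d_2\ge2$.
\end{itemize}
Now $\cG$ is a single cycle, so $\fR[\cL]+\Ric[\cL]$ has codimension at most one among all curvature endomorphisms. Since $(*)$ is a linear condition, it remains to find one curvature endomorphism that violates it.

For $f,f'\in\cL$, the formula $Q'(R)=\sum R_{k\bar lj\bar i}f_{lk}f'_{ij}$ defines a curvature endomorphism with $Q'(S)=ff'$. Let $L$ be spanned by $\e_{m-1}$ and $\e_m$, and put $X=e_{m-1,m}$. The tensor $X^2\cdot S\in\cK\otimes\C$ is supported on $L$. It is Ricci-flat, since its weight $2\mu_{m-1}-2\mu_m$ does not occur in $\mathfrak{gl}(m,\C)$. If $\phi$ is fixed by $SU(L)$, then
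\[
Q'(X^2\cdot S)\phi=[X,[X,ff']]\phi=X^2(ff'\phi).
\]
We shall choose $\phi$, $f$ and $f'$ so that this is not zero. We take $\phi$ in one of the $SU(L)$-modules $W_\tau$ of Proposition \ref{prop:GT}, whose weight spaces correspond to the level sets of $|\sigma|$.

\textit{Step 3: case} (a). Let $\tau=\rho^1-\rho^2+\rho^3$ and $n=\min(d_1,d_2)\ge2$. The basis of $W_\tau$ is indexed by the square
\[
\rho^1-n\le\sigma^1\le\rho^1,\qquad\rho^3\le\sigma^2\le\rho^3+n .
\]
The zero weight space has the basis $u_t=v_{(\rho^1-t,\rho^3+t)}$, $0\le t\le n$. The equation $X(\sum\phi_tu_t)=0$ consists of $n$ relations $c_t\phi_t+c'_t\phi_{t+1}=0$ with $c_t,c_t'>0$. So there is a fixed vector $\phi=\sum\phi_tu_t$ with all $\phi_t\ne0$.

Take $ff'=Y(b_1)Y(b_1-1)$. It vanishes on $u_0$ and $u_1$, but not on $u_2$. Only these three vectors contribute to the coefficient of $v_{(\rho^1,\rho^3+2)}$ in $X^2(ff'\phi)$. So this coefficient is not zero.

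\textit{Step 4: case} (b). Let $\tau=(\rho^3+2,\rho^3)$. The basis of $W_\tau$ is indexed by
\[
\sigma^1\in\{\rho^2,\rho^1\},\qquad\rho^3\le\sigma^2\le\rho^3+2,\qquad\sigma^3\in\{\rho^4,\rho^3\}.
\]
The weight spaces have dimensions $1,3,4,3,1$, so there is a fixed vector $\phi\neq0$. The four basis vectors of weight zero are distinguished by $(\sigma^1,\sigma^3)$. Choose one of them, $v_\sigma$, that occurs in $\phi$, and let $y$ be its coordinates. Define $t,t'$ by $\{t,y_1\}=\{a_2,b_1\}$ and $\{t',y_3\}=\{a_4,b_3\}$. Then $Y(t)Y(t')\phi$ is a nonzero multiple of $v_\sigma$. Finally $X^2v_\sigma\ne0$, because the coefficients $c_{\sigma j}$ are positive.
\end{proof}

The Ricci terms are controlled by the following identity. The commutation rule $[e_{ak},e_{ij}]=\delta_{ki}e_{aj}-\delta_{ja}e_{ik}$ and the symmetries of $R$ give
\begin{equation}\label{eq:ric}
\sum_je_{aj}\Ric_{j\bar l}=R_{a\bar l}+\sum_k[e_{ak},R_{k\bar l}].
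\end{equation}

\begin{thm}\label{thm:alg}
For a curvature endomorphism $Q$, the following are equivalent.
\begin{enumerate}
\item $Q$ is admissible.
\item $Q$ has property $(*)$, and $Q(S)$ vanishes on $\ker e_{mm}$.
\item $Q\in\fR[\cL]+\Ric[\cL_0]$.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions in (2) are special cases of (1). If (2) holds, then $Q=\fR[f]+\Ric[f']$ by Proposition \ref{prop:K3}. Since $Q(S)=ef+f'$, we get $f'\in\cL_0$, which is (3).

Every $\fR[f]$ is admissible, so it remains to treat $\Ric[f']$ with $f'\in\cL_0$. If $\rho^1>0>\rho^m$, this is a multiple of $\fR[1]$ by Lemma \ref{lem:L0}. Otherwise each $e_{kk}$ is semidefinite. Suppose that $R\phi=0$, and choose a unitary basis in which $\Ric$ is diagonal. From \eqref{eq:ric} we get $(e_{kk}\phi,\phi)\Ric_{k\bar k}=0$. So $\Ric_{k\bar k}\ne0$ implies $e_{kk}\phi=0$, and hence $f'_{kk}\phi=0$. Thus $\Ric[f']\phi=0$.
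\end{proof}

Let $\nu$ be the number of components of $\cG$. It is $2$ if the $\rho_{(r)}$ are two or three consecutive integers, and $1$ otherwise.

\begin{cor}\label{cor:dim}
The codimension of $\fR[\cL]$ in the space of admissible curvature endomorphisms is
\[
\begin{cases}
N-\nu&\textrm{if $\rho^m>0$ or $\rho^1<0$},\\
\max(N-1-\nu,0)&\textrm{if $\rho^m=0$ or $\rho^1=0$},\\
0&\textrm{if $\rho^1>0>\rho^m$}.
\end{cases}
\]
The scalar curvature is admissible exactly in the first case. In that case it lies in $\fR[\cL]$ if and only if $\rho^1-\rho^m\le1$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:coord}, $\fR[f]=\Ric[f']$ holds exactly when $\hat f$ is constant on the components of $\cG$ and $\hat f'_i=\rho^i\hat f_i$. These $f'$ lie in $\cL_0$. They form a space of dimension $\nu$, or of dimension $\nu-1$ if the entry $0$ is an isolated vertex. In the second case of the statement, the latter happens exactly when $\rho^1-\rho^m\le1$, and then $\nu=N$. Lemma \ref{lem:L0} now gives the codimensions.

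The scalar curvature corresponds to $f'=1$. It is admissible exactly when $e$ has no zero. The vector $\hat f_i=1/\rho^i$ is then constant on components exactly when $\cG$ has no edge.
\end{proof}

\begin{exam}
Let $m=2$ and $\rho=(3,1)$. The function $e$ takes the values $1,2,3$, and $\cL$ is spanned by $1$ and $e$. The values at $S$ of the elements of $\fR[\cL]$ are the combinations of $e$ and its square. The constant function is not among them, so $\kappa$ is an admissible endomorphism outside $\fR[\cL]$.
\end{exam}

\section{Division by the curvature}\label{sec:div}
For an admissible $Q$, we want to write $(Q(R)\phi,\phi)$ as the inner product of $R\phi$ with a vector depending only on $\phi$. For each fixed $\phi$ this is linear algebra. The difficulty is that the rank of $R\mapsto R\phi$ varies with $\phi$, and we need a Lipschitz solution.

\begin{lem}\label{lem:div}
Let $G$ be a compact Lie group, let $\Lambda$ and $V$ be real orthogonal $G$-modules, and let $\cK\subset\Lambda\otimes\mathfrak{g}$ be an invariant subspace. Let $Q$ be an equivariant linear map from $\cK$ to the symmetric endomorphisms of $V$. Suppose that $Q(R)\phi=0$ whenever $R\phi\in\Lambda\otimes V$ vanishes. Then there is an equivariant Lipschitz map $\eta:V\to\Lambda\otimes V$, positively homogeneous of degree one, such that
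\begin{equation}\label{eq:div}
\langle Q(R)\phi,\phi\rangle=\langle R\phi,\eta(\phi)\rangle\qquad\textrm{for all }R\in\cK,\ \phi\in V.
\end{equation}
\end{lem}
\begin{proof}
We use induction on $\dim V$, for all groups at once. The case $V=0$ is trivial. Fix a unit vector $\phi_0$ with stabilizer $H$, and put
\[
W=(\R\phi_0\oplus\mathfrak{g}\phi_0)^\perp,\qquad
\cK_0=\{R\in\cK\mid R\phi_0=0\}=\cK\cap(\Lambda\otimes\mathfrak{h}).
\]
The compression of $Q|_{\cK_0}$ to the $H$-module $W$ satisfies the hypothesis. By induction it has a solution $\eta_0:W\to\Lambda\otimes W$.

For $\phi=\phi_0+\psi$ with $\psi\in W$, consider the error
\[
\lambda_\psi(R)=\langle Q(R)\phi,\phi\rangle-\langle R\phi,\eta_0(\psi)\rangle .
\]
It is linear in $R$ and locally Lipschitz in $\psi$. It vanishes on $\cK_0$, because there $R\phi_0=0$ and $Q(R)\phi_0=0$. We regard it as a vector in $\cK_0^\perp\subset\cK$.

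Let $\Phi_\psi(R)$ be the component of $R\phi$ in $\Lambda\otimes\mathfrak{g}\phi_0$. This also vanishes on $\cK_0$, because $\mathfrak{h}W\subset W$. Its restriction to $\cK_0^\perp$, again denoted by $\Phi_\psi$, is injective for $\psi=0$ and hence for small $\psi$. So
\[
\zeta(\psi)=\Phi_\psi(\Phi_\psi^*\Phi_\psi)^{-1}\lambda_\psi\in\Lambda\otimes\mathfrak{g}\phi_0
\]
is Lipschitz near $0$, and $\langle R\phi,\zeta(\psi)\rangle=\lambda_\psi(R)$ for all $R\in\cK$. Thus $\eta_0+\zeta$ solves \eqref{eq:div} near $\phi_0$ in $\phi_0+W$.

The map $(t,Z,\psi)\mapsto t\exp(Z)(\phi_0+\psi)$, with $Z$ in a complement of $\mathfrak{h}$, is a local diffeomorphism at $(1,0,0)$. Applying $t\exp(Z)$ to our solution gives a Lipschitz solution on a neighborhood of $\phi_0$ in $V$. Equation \eqref{eq:div} is preserved by convex combinations of solutions. So we can patch finitely many local solutions on the unit sphere by a partition of unity, extend by homogeneity, and average over $G$.
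\end{proof}

\section{The linear Bochner identities on almost Hermitian manifolds}\label{sec:lin}
Let $M$ be an almost Hermitian manifold. Let $\nabla^c$ be its Chern connection, the unitary connection whose torsion $T$ has no $(1,1)$-part \cite{Ga}. Put $\theta(X)=\tr T(X,\cdot)$, so that
\begin{equation}\label{eq:divergence}
\operatorname{div}X=\tr\nabla^cX+\theta(X).
\end{equation}
Let $E$ be a Hermitian vector bundle with a unitary connection. We denote the product connection on $\bS_\rho\otimes E$ again by $\nabla^c$, and its curvature by $R^c$. We define the gradients by
\begin{equation}\label{eq:grad}
\nabla=\nabla^c+\tfrac12\theta,\qquad
D_{+r}=\sum_kp_{+r}(\e_k)\nabla_{\bar\e_k},\qquad D_{-r}=\sum_kp_{-r}(\bar\e_k)\nabla_{\e_k}.
\end{equation}
On a K\"ahler manifold $\nabla$ is induced by the Levi-Civita connection, and these are the operators of \cite{H1}.

Any real unit covector equals $(\e_m+\bar\e_m)/\sqrt2$ in a suitable unitary frame. At this covector,
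\begin{equation}\label{eq:symbol}
\textrm{the principal symbol of $D_\alpha^*D_\alpha$ is $\tfrac12P_\alpha$.}
\end{equation}

\begin{thm}[The linear Bochner identities]\label{thm:linear}
For $f\in\cL$, let $\fR^c[f]$ be the self-adjoint part of $\sum_{k,l}f_{lk}R^c(\e_k,\bar\e_l)$. On every almost Hermitian manifold,
\begin{equation}\label{eq:linear}
\sum_rf^{-r}D_{-r}^*D_{-r}-\sum_rf^{+r}D_{+r}^*D_{+r}=\fR^c[f].
\end{equation}
Equivalently, for all real $z$,
\begin{equation}\label{eq:closed}
\sum_r\prod_{s\ne r}(z-b_s)\,D_{-r}^*D_{-r}-\sum_r\prod_{s\ne r}(z-a_s)\,D_{+r}^*D_{+r}=\fR^c[Y(z)].
\end{equation}
These identities form a space of dimension $N$. They include every real combination of the $D_\alpha^*D_\alpha$ of order less than two.
\end{thm}
\begin{proof}
Form second derivatives with $\nabla$ on $\bS_\rho\otimes E$ and $\nabla^c$ on $T^*M$. In the derivative of an inner product, the two terms $\theta/2$ add up to the term $\theta$ in \eqref{eq:divergence}. Hence $\nabla^*=-\tr\nabla$. Since the projections $\Pi_\alpha$ are parallel,
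\begin{gather*}
D_{-r}^*D_{-r}=-\sum_{k,l}p_{-r}(\bar\e_l)^*p_{-r}(\bar\e_k)\nabla^2_{\bar\e_l,\e_k},\\
D_{+r}^*D_{+r}=-\sum_{k,l}p_{+r}(\e_k)^*p_{+r}(\e_l)\nabla^2_{\e_k,\bar\e_l}.
\end{gather*}
By \eqref{eq:fkl} and $T(\e_k,\bar\e_l)=0$, the left side of \eqref{eq:linear} equals
\[
\sum_{k,l}f_{lk}(\nabla^2_{\e_k,\bar\e_l}-\nabla^2_{\bar\e_l,\e_k})=\sum_{k,l}f_{lk}\,(R^c+\tfrac12d\theta)(\e_k,\bar\e_l).
\]
That left side is formally self-adjoint, while $\sum f_{lk}\,d\theta(\e_k,\bar\e_l)$ is skew-adjoint because $\theta$ is real. Taking self-adjoint parts gives \eqref{eq:linear}. Corollary \ref{cor:rel} gives \eqref{eq:closed}.

If $\sum c_\alpha D_\alpha^*D_\alpha$ has order less than two, then $\sum c_\alpha P_\alpha=0$ by \eqref{eq:symbol}. So it is the left side of \eqref{eq:linear} for $f=\sum_rc_{-r}P_{-r}$.
\end{proof}

\begin{rem}
The term $\theta/2$ in \eqref{eq:grad} cannot be dropped. Without it, the identity for $f=1$ already has the first order remainder $\sum_k(\theta(\e_k)\nabla^c_{\bar\e_k}-\theta(\bar\e_k)\nabla^c_{\e_k})$.
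\end{rem}

\begin{exam}
For $(0,p)$-forms with $0<p<m$ we have $(a_1,b_1,a_2,b_2)=(m+1,m-p+1,m-p,0)$. At $z=b_1$, equation \eqref{eq:closed} reads
\[
(m-p+1)D_{-1}^*D_{-1}-D_{+1}^*D_{+1}+pD_{+2}^*D_{+2}=\fR^c[e].
\]
On a K\"ahler manifold this is the identity of degree one used for spinors in \cite{H1}.
\end{exam}

The linear identities suffice to recognize all semibounded combinations of squares.

\begin{thm}\label{thm:left}
Let $M$ be a closed almost Hermitian manifold, and let $c_\alpha\in\R$. The following are equivalent.
\begin{enumerate}
\item There is a constant $C$ with $\sum c_\alpha\|D_\alpha\phi\|^2\ge-C\|\phi\|^2$ for all $\phi$.
\item $\sum c_\alpha P_\alpha\ge0$ at the vertices of $\Sigma$.
\item $\sum c_\alpha D_\alpha^*D_\alpha=\sum c'_\alpha D_\alpha^*D_\alpha+\fR^c[f]$ for some $f\in\cL$ and $c'_\alpha\ge0$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply (1) to $\exp(\sqrt{-1}\,tu)\phi$ for real functions $u$, and let $t\to\infty$. This shows that the principal symbol is non-negative, which gives (2). If (2) holds, Lemma \ref{lem:pos} provides $c'_\alpha\ge0$ with $\sum(c_\alpha-c'_\alpha)P_\alpha=0$, and Theorem \ref{thm:linear} gives (3). Clearly (3) implies (1).
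\end{proof}

\section{The nonlinear Bochner identities on K\"ahler manifolds}\label{sec:nonlin}
From now on $\nabla$ is induced by the Levi-Civita connection. On a K\"ahler manifold, a curvature endomorphism $Q$ defines a bundle endomorphism of $\bS_\rho$, which we also denote by $Q$. We write $\langle\cdot,\cdot\rangle=\re(\cdot,\cdot)$, and $d^\nabla$ for the covariant exterior derivative.

\begin{thm}[The nonlinear Bochner identities]\label{thm:main}
For a curvature endomorphism $Q$ of $V_\rho$, the following are equivalent.
\begin{enumerate}
\item There is a constant $C$ such that $\int_M(Q\phi,\phi)\le C\|\nabla\phi\|^2$ for every closed K\"ahler manifold $M$ of dimension $m$ and every section $\phi$ of $\bS_\rho$.
\item On every K\"ahler manifold of dimension $m$, $Q$ annihilates the parallel sections of $\bS_\rho$.
\item $Q=\fR[f]+\Ric[f']$ with $f\in\cL$ and $f'\in\cL_0$.
\item There is an equivariant Lipschitz map $\eta:V_\rho\to\Lambda^2\R^{2m}\otimes V_\rho$, positively homogeneous of degree one, such that
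\begin{equation}\label{eq:nonlinear}
\int_M(Q\phi,\phi)=\int_M\langle\nabla\phi,(d^\nabla)^*\eta(\phi)\rangle
\end{equation}
for every K\"ahler manifold $M$ of dimension $m$ and every compactly supported $\phi$.
\end{enumerate}
In this case $|\int_M(Q\phi,\phi)|\le C\|\nabla\phi\|^2$ for all $M$ and $\phi$ as in \textup{(4)}, with $C$ depending only on $Q$.
\end{thm}
\begin{proof}
Assume (3). By Theorem \ref{thm:alg}, $Q$ is admissible, and (2) follows. Lemma \ref{lem:div} gives a map $\eta$ with $(Q\phi,\phi)=\langle R\phi,\eta(\phi)\rangle$. By equivariance $\eta(\phi)$ is a well-defined $\bS_\rho$-valued $2$-form, and it is Lipschitz with compact support. Since $R\phi=d^\nabla\nabla\phi$, integration by parts gives (4).

Assume (4), and let $C_0$ be the Lipschitz constant of $\eta$. As $\eta$ commutes with parallel transport, $|\nabla\eta(\phi)|\le C_0|\nabla\phi|$ almost everywhere. So the right side of \eqref{eq:nonlinear} is at most $\sqrt{2m}\,C_0\|\nabla\phi\|^2$ in absolute value. This proves (1) and the last assertion.

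It remains to derive (3) from (1) or from (2). Let $M_1$ be the product of a flat torus and an elliptic curve with a non-flat metric. Let $M_2$ be the product of a flat torus and a K3 surface with a Ricci-flat K\"ahler metric \cite{Y}. A vector $\phi\in\ker e_{mm}$ defines a parallel section on $M_1$, and a vector $\phi$ fixed by $SU(2)$ defines one on $M_2$.

In both cases $\int(Q\phi,\phi)=0$. On $M_1$ the curvature tensor is the Gauss curvature times $S$, and we use the Gauss--Bonnet theorem. On $M_2$ the integrand is an invariant linear form on the irreducible module of Ricci-flat tensors, so it vanishes.

If (1) holds, then $C\nabla^*\nabla-Q$ is a non-negative operator whose quadratic form vanishes at $\phi$. So it annihilates $\phi$, and $Q\phi=0$. If (2) holds, then $Q\phi=0$ by assumption. From $M_1$ we conclude that $Q(S)$ vanishes on $\ker e_{mm}$. The curvature of $M_2$ is nonzero at some point, and its $SU(2)$-orbit there spans the Ricci-flat module. So $Q$ has property $(*)$, and Theorem \ref{thm:alg} gives (3).
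\end{proof}

Since $\|\nabla\phi\|^2=\sum\|D_\alpha\phi\|^2$, condition (1) says that $Q$ occurs in some inequality \eqref{eq:ineq}. Together with Theorem \ref{thm:linear} and Corollary \ref{cor:dim}, this answers the question of the introduction.

\begin{cor}
Suppose that the codimension in Corollary \ref{cor:dim} is positive. Then there is an operator $C\nabla^*\nabla-Q$ on $\bS_\rho$ that is non-negative on every closed K\"ahler manifold, but is not a linear combination of the $D_\alpha^*D_\alpha$.
\end{cor}

Such operators disappear if twisting is allowed. For a Hermitian bundle $E$ with a unitary connection of curvature $R_E$, put $\fR_E[f]=\sum f_{lk}\otimes R_E(\e_k,\bar\e_l)$.

\begin{prop}\label{prop:twist}
Fix $c_\alpha\in\R$, a curvature endomorphism $Q$ and $f\in\cL$. The operator
\[
\mathcal{P}=\sum c_\alpha D_\alpha^*D_\alpha-Q\otimes\id-\fR_E[f]\quad\textrm{on }\bS_\rho\otimes E
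\]
is non-negative for all closed K\"ahler manifolds and all $E$ if and only if $\mathcal{P}=\sum c'_\alpha D_\alpha^*D_\alpha$ with constants $c'_\alpha\ge0$.
\end{prop}
\begin{proof}
Suppose that $\mathcal{P}\ge0$ always. After changing $c_\alpha$ and $Q$ by \eqref{eq:linear}, we may assume $f=0$. On $M_1$ take $E=\bS_\rho^*$ and the parallel section $\id$. Then $\int(\mathcal{P}\,\id,\id)=-\int\tr Q=0$ by the Gauss--Bonnet theorem. Hence $\mathcal{P}\,\id=0$, which gives $Q(S)=0$ and $Q=0$.

Next, on a flat torus, fix a nonzero constant $V_\rho$-valued $1$-form $\Psi$ in the image of $\Pi_\alpha$. Let $E$ be the trivial bundle with fibre $V_\rho^*\oplus\C$. Choose a constant skew-Hermitian connection form that sends $\xi\in V_\rho^*$ to $\xi(\Psi)$ in the summand $\C$. Then $\nabla\id=\Psi\otimes1$, so $c_\alpha|\Psi|^2\ge0$. The converse is clear.
\end{proof}

Lemma \ref{lem:div} needs neither irreducibility nor a complex structure. So the theorem extends, without the explicit list (3), as follows.

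\begin{thm}\label{thm:general}
Conditions \textup{(1)}, \textup{(2)} and \textup{(4)} of Theorem \ref{thm:main} are equivalent for any orthogonal $U(m)$-module $V$ and any equivariant linear map $Q$ from $\cK$ to its symmetric endomorphisms. The same holds for $SO(n)$-modules and oriented Riemannian $n$-manifolds.
\end{thm}
\begin{proof}
As before, admissibility implies (2), (4) and (1). Conversely, assume (1) or (2), and fix $\phi\in V$. The values of the curvature tensors with $R\phi=0$ span a Lie algebra $\mathfrak{h}$, and these tensors are exactly the space $\cK(\mathfrak{h})$ of curvature tensors with values in $\mathfrak{h}$. By the Bianchi identity, $\mathfrak{h}$ is a sum of algebras $\mathfrak{h}_i$ acting irreducibly on orthogonal subspaces, and $\cK(\mathfrak{h})=\bigoplus\cK(\mathfrak{h}_i)$.

By the results of Berger and Alekseevskii (\cite{Be}, \cite{Al}; see also \cite{Sa}), each $\mathfrak{h}_i$ is of one of the following types.
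\begin{itemize}
\item $\mathfrak{so}(p)$ or $\mathfrak{u}(p)$. Then $\cK(\mathfrak{h}_i)$ is spanned by curvature tensors of real or complex lines of real dimension two.
\item $\mathfrak{su}(p)$, $\mathfrak{sp}(p)$, $\mathfrak{g}_2$ or $\mathfrak{spin}(7)$. Then $\cK(\mathfrak{h}_i)$ is irreducible, and so is spanned by conjugates of $\cK(\mathfrak{su}(2))$.
\item $\mathfrak{sp}(1)\oplus\mathfrak{sp}(p)$ with $p\ge2$. Then $\cK(\mathfrak{h}_i)$ is spanned by $\cK(\mathfrak{sp}(p))$ and the curvature tensor of $\mathbb{H}P^p$.
\item The isotropy algebra of an irreducible symmetric space whose curvature tensor spans $\cK(\mathfrak{h}_i)$.
\end{itemize}
It therefore suffices to prove $Q(R)\phi=0$ when $R\in\cK(\mathfrak{h})$ comes from a surface, from $\mathfrak{su}(2)$, or from an irreducible symmetric space. The first two cases are treated with $M_1$ and $M_2$ as above.

In the third case, take the simply connected compact form and a compact quotient of its dual by a torsion-free lattice in the identity component of the isometry group \cite{Bo}. Multiply both by flat tori. They have curvature $\pm R$, and $\phi$ defines a parallel section on each. So (1) forces $\langle Q(R)\phi,\phi\rangle=0$, and the previous argument gives $Q(R)\phi=0$. Under (2) this is immediate.
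\end{proof}

\section{Some applications}\label{sec:app}
\subsection{Estimates by the scalar curvature}
For the scalar curvature, the map $\eta$ can be written down.

\begin{prop}\label{prop:scal}
Suppose that $\rho^m>0$. Put $d=\rho^1-\rho^m$ and $\varepsilon=2md(d+m)/\rho^m$. Every compactly supported section of $\bS_\rho$ on a K\"ahler manifold satisfies
\begin{equation}\label{eq:scal}
\Bigl|\,\frac{\rho^m}{2}\int_M\kappa|\phi|^2-\|\nabla^{1,0}\phi\|^2+\|\nabla^{0,1}\phi\|^2\Bigr|\le\varepsilon\|\nabla\phi\|^2 .
\end{equation}
\end{prop}
\begin{proof}
For $\phi\ne0$, the Hermitian matrix $h_{kl}=(e_{kl}\phi,\phi)/|\phi|^2$ has its spectrum in $[\rho^m,\rho^1]$. Put $H=\rho^mh^{-1}$. Apply \eqref{eq:ric} to $\phi$, pair with $\phi$, multiply by $H_{la}$ and sum over $a,l$. Taking real parts, we get
\[
\frac{\rho^m}{2}\kappa|\phi|^2=\sum_{k,l}\langle R_{k\bar l}\phi,(H+[\be,H])_{kl}\phi\rangle
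=\sum_{k,l}\langle R_{k\bar l}\phi,\delta_{kl}\phi+\eta_{kl}(\phi)\rangle ,
\]
where $\eta_{kl}(\phi)=(Z+[\be,Z])_{kl}\phi$ and $Z=H-1$. We set $\eta(0)=0$.

We estimate $\eta$, using operator norms for matrices. The spectrum of $\be$ lies in an interval of length $d+m-1$. So $\|Z'+[\be,Z']\|\le(d+m)\|Z'\|$ for any scalar matrix $Z'$. We have $\|Z\|\le d/\rho^m$. Under a variation $\dot\phi$ we have $\|\dot h\|\le d|\dot\phi|/|\phi|$, because the spectrum of each conjugate of $e_{mm}$ lies in an interval of length $d$. Hence $\|\dot Z\|\le d|\dot\phi|/(\rho^m|\phi|)$. For each $l$ it follows that
\[
\Bigl(\sum_k|\dot\eta_{kl}|^2\Bigr)^{1/2}\le(d+m)(\|Z\||\dot\phi|+\|\dot Z\||\phi|)\le\frac{\varepsilon}{m}|\dot\phi|.
\]
Thus $\eta$ has Lipschitz constant at most $\varepsilon/\sqrt m$.

Integration by parts gives
\[
\int_M\sum_{k,l}\langle R_{k\bar l}\phi,\eta_{kl}\rangle
=\int_M\sum_{k,l}\bigl(\langle\nabla_{\e_k}\phi,(\nabla_{\e_l}\eta)_{kl}\rangle-\langle\nabla_{\bar\e_l}\phi,(\nabla_{\bar\e_k}\eta)_{kl}\rangle\bigr).
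\]
The integrand on the right is bounded in absolute value by $\sqrt m\,|\nabla\phi||\nabla\eta|\le\varepsilon|\nabla\phi|^2$. With $\delta_{kl}\phi$ in place of $\eta_{kl}$, the same formula gives $\|\nabla^{1,0}\phi\|^2-\|\nabla^{0,1}\phi\|^2$.
\end{proof}

\begin{cor}
Let $M$ be a closed K\"ahler manifold, and suppose that $\rho^m>0$.
\begin{enumerate}
\item Every eigenvalue $\lambda$ of $\nabla^*\nabla$ on $\bS_\rho$ satisfies $\lambda\ge\dfrac{\rho^m}{2(1+\varepsilon)}\min_M|\kappa|$.
\item If $\kappa\le0$, $\kappa\not\equiv0$ and $\rho^m>2md(d+m)$, then $H^0(M,\bS_\rho)=0$.
\end{enumerate}
\end{cor}
\begin{proof}
If $\min|\kappa|>0$, then $\kappa$ has constant sign, and (1) follows from \eqref{eq:scal}. For holomorphic $\phi$, \eqref{eq:scal} gives $(1-\varepsilon)\|\nabla\phi\|^2\le\frac{\rho^m}{2}\int\kappa|\phi|^2$. Under the hypotheses of (2), $\phi$ is therefore parallel and vanishes where $\kappa<0$.
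\end{proof}

The case $\rho^1<0$ follows by conjugation. On the product of $\C P^1$ and a flat torus, $\rho^m\kappa/2$ is an eigenvalue, so (1) is optimal up to the factor $1+\varepsilon$. If $\rho^1\ge0\ge\rho^m$, the same product carries parallel sections, and no such estimate exists.

Let $K$ be the canonical bundle. Statement (2) says that a given tensor bundle twisted by $K^{-j}$ has no holomorphic sections once $j$ exceeds an explicit bound. The bound does not depend on $M$ or on its Ricci curvature.

\subsection{Ellipticity and Kato inequalities}
The following is the K\"ahler counterpart of the results of \cite{Br1}, \cite{Br2} and \cite{CGH}. The passage from symbols to Kato constants is the argument of \cite{Br2} and \cite{CGH}.

\begin{prop}
Let $I\subset\{\pm1,\dots,\pm N\}$.
\begin{enumerate}
\item The operator $\sum_{\alpha\in I}D_\alpha^*D_\alpha$ is elliptic if and only if $I$ contains $+1$, or $-N$, or a pair $\{-r,+(r+1)\}$.
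\item If $D_\alpha\phi=0$ for all $\alpha\in I$, then $|d|\phi||\le k_I|\nabla\phi|$ away from the zeros of $\phi$, where
\[
k_I^2=\frac12\max_{y\ \mathrm{vertex}}\ \sum_{\alpha\notin I}P_\alpha(y).
\]
This constant is optimal.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{prop:spec}, $P_{+1}$ and $P_{-N}$ have no zero. For $r<N$, the functions $P_{-r}$ and $P_{+(r+1)}$ vanish exactly on the opposite faces $y_r=b_r$ and $y_r=a_{r+1}$. With \eqref{eq:symbol}, this proves (1).

Put $\Pi=\sum_{\alpha\notin I}\Pi_\alpha$. By \eqref{eq:symbol}, $k_I$ is the maximum of $|\Pi(u\otimes\xi)|$ over unit vectors $u$ and real unit covectors $\xi$. Here we use that an element of $\cL$ takes its maximum at a vertex. For $\xi$ in the direction of $d|\phi|$,
\[
|\phi|\,|d|\phi||=\langle\nabla\phi,\Pi(\phi\otimes\xi)\rangle\le k_I|\phi||\nabla\phi|.
\]
For a maximizing pair $(u,\xi)$, the affine section on $\C^m$ with value $u$ at the origin and derivative $\Pi(u\otimes\xi)$ gives equality at the origin.
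\end{proof}

\begin{exam}[closed and coclosed forms]
The primitive $(p,q)$-forms with $p,q\ge1$ and $p+q<m$ have
\[
(a_1,a_2,a_3)=(m+1,m-q,p-1),\qquad(b_1,b_2,b_3)=(m-q+1,p,-1).
\]
Such a form is closed and coclosed exactly when it is annihilated by all the gradients except $D_{+1}$ and $D_{-3}$. Evaluating $P_{+1}+P_{-3}$ at the vertices, we find that $2(1-k_I^2)$ is the least of
\[
\frac1{m-p+2}+\frac1{m-q+2},\qquad\frac{m+p-q+2}{(p+1)(m-q+2)},\qquad\frac{m+q-p+2}{(q+1)(m-p+2)} .
\]
The fourth vertex gives $\frac1{p+1}+\frac1{q+1}$, which exceeds the first number. For $p=q$ we obtain $k_I^2=1-\frac1{m-p+2}$. The constant of D.~Cibotaru and P.~Zhu \cite{CZ} for these forms is $1-\frac1{2(m-p+1)}$. Real $(1,1)$-forms were treated earlier by X.~Wang \cite{W}.
\end{exam}

\end{document}
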